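\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hQ}{\widehat{\mathbb Q}}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\law}{\xrightarrow[t\to\infty]{(\dd)}}

\begin{document}

\title{\bf\Large Localization and freezing for diffusions\\ in time-varying Wiener potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}\; We study the diffusion $\dd Y_t=\dd B_t-\frac12t^{-\beta}\theta'(Y_t)\,\dd t$ in a two-sided Brownian potential $\theta$. Offret obtained its diffusive scaling limits for $\beta\ge1/4$ and conjectured its behaviour for $\beta<1/4$. We prove the conjecture on this whole range and identify the limit laws. For $0\le\beta<1/4$, the ratio $Y_t/((1-4\beta)^2t^{2\beta}\log^2t)$ converges to the Kesten--Golosov distribution. For $\beta<0$, the diffusion converges almost surely. The quenched law of its limit is singular and has no atom, so the limit is almost surely not a local minimum of $\theta$. For every $\beta<1/4$, the suitably centred diffusion, divided by $t^{2\beta}$, converges to the Golosov--Tanaka distribution.}

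\medskip
\noindent{\small{\bf Key words}\; Time-inhomogeneous Brox's diffusion . Localization . Simulated annealing . Fisher information . Bessel process}

\tableofcontents

\section{Introduction}

A diffusion in a Brownian potential spends most of its time near the bottom of one valley. This phenomenon was found by Sinai \cite{Sin} for random walks, and by Schumacher \cite{Sch} and Brox \cite{Bro} in continuous time. See \cite{Tan,AD,CW} for finer descriptions.

Here the temperature of the medium varies as a power of time. This model is due to Offret \cite{Off}, following the study of deterministic potentials in \cite{GO}. Temperature changes in Sinai's model have also been considered in physics \cite{SBR}. The walks in cooling environments surveyed in \cite{AC} are of another nature, since their medium is resampled.

\subsection{The Wiener space and its valleys}

Let $\Theta$ be the space of continuous $\theta:\mathbb R\to\mathbb R$ with $\theta(0)=0$ and $\theta(x)=o(x^2)$ at infinity, and let $\W$ be the two-sided Wiener measure on it. An \emph{ascent of height $H$} is a pair $x<z$ with $\theta(z)-\theta(x)\ge H$. A \emph{descent} is an ascent of $-\theta$.

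Following \cite{Bro,NP}, a point $x$ is an \emph{$H$-minimum} if it minimizes $\theta$ on an interval at both ends of which $\theta\ge\theta(x)+H$. The \emph{$H$-maxima} are the $H$-minima of $-\theta$. Almost surely, for every $H>0$, these points alternate and form a discrete set, unbounded in both directions.

An \emph{$H$-valley} is an interval $J$ between consecutive $H$-maxima. Its \emph{bottom} $b$ is the $H$-minimum which it contains, and divides it into two \emph{slopes}. On each slope $\theta$ is minimal at $b$ and maximal at the other end, and these two values differ by at least $H$. Moreover,
\begin{equation}\label{valley}
\theta<\theta(x)+H\quad\text{between $b$ and $x$, for every $x\in J$.}
\end{equation}
We write $J_H(x)$ for the $H$-valley containing $x$ and $b_H(x)$ for its bottom.

\subsection{The results of Brox and Tanaka}

Let $X$ be the diffusion with generator $\frac12e^{\theta}\partial_x(e^{-\theta}\partial_x)$ started at $0$. By \cite{Sch,Bro}, the annealed law of $X_t/\log^2t$ converges to that of $\hat b:=b_1(0)$. The density of $\hat b$, computed by Kesten \cite{Kes} and Golosov \cite{Gol2}, is
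\[
\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\exp\Big(-\frac{(2k+1)^2\pi^2}{8}|x|\Big).
\]
Let $R$ be a two-sided Bessel process: $(R(x))_{x\ge0}$ and $(R(-x))_{x\ge0}$ are independent three-dimensional Bessel processes started at $0$. Given $R$, let $\xi$ have density $e^{-R}/\int_{\mathbb R}e^{-R}$. After Golosov's work \cite{Gol1} on random walks, Tanaka \cite{Tan} proved the annealed convergence
\begin{equation}\label{tanaka}
X_t-b_{\log t}(0)\law\xi .
\end{equation}

\subsection{The phase transition and Offret's conjecture}

Offret \cite{Off} considers the informal equation
\begin{equation}\label{sde}
\dd Y_t=\dd B_t-\frac12\frac{\theta'(Y_t)}{t^\beta}\,\dd t,\qquad Y_1=y .
\end{equation}
His main results \cite[Theorems 2.3 and 2.4, Corollaries 3.1 and 3.2]{Off} describe the quenched law of $Y_t/\sqrt t$. For $\beta>1/4$ it tends to the standard normal law. For $\beta=1/4$ it approaches a quasi-invariant random measure at polynomial speed.

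The range $\beta<1/4$ is left open in \cite[Section 3.2]{Off}. The conjecture made there is localization at the scale $t^{2\beta}\log^2t$ for $0\le\beta<1/4$, and almost sure convergence for $\beta<0$. To our knowledge, only the homogeneous case $\beta=0$ was known. We prove both statements, find the limit laws, and show that (\ref{tanaka}) extends to every $\beta<1/4$.

\subsection{Overview of the article}

The results are stated in Section \ref{s2} and translated to the Ornstein--Uhlenbeck setting of \cite{Off} in Section \ref{s3}. Section \ref{s4} contains a barrier estimate and an entropy estimate. They give local equilibrium in Section \ref{s5} and localization in Section \ref{s6}. Section \ref{s7} develops the additional tools needed when $\beta<0$, and Sections \ref{s8} and \ref{s9} treat that case.

\section{Model and statement of results}\label{s2}

\subsection{Diffusions with a varying temperature}

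Define the temperature and the critical depth by
\begin{equation}\label{h}
T(t):=t^\beta,\qquad h(t):=(1-4\beta)\,t^\beta\log t,\qquad\text{so that}\quad T(t)^4e^{h(t)/T(t)}=t .
\end{equation}
Equation (\ref{sde}) is understood as the martingale problem for
\[
\partial_t+\mathcal L_t,\qquad \mathcal L_t:=\tfrac12e^{\theta/T(t)}\partial_x\big(e^{-\theta/T(t)}\partial_x\big),
\]
on the functions $F(t,x)$ such that $F$ and $e^{-\theta/T(t)}\partial_xF$ are ${\rm C}^1$.

We use the following facts from \cite[Theorems 2.1 and 2.2, Sections 3.1 and 6]{Off}. For every $\theta\in\Theta$ and every starting point $(s,x)$ with $s\ge1$, this problem has a unique solution $\Q_{s,x}=\Q_{s,x}(\theta)$, which does not explode. Its transition kernels $P_{s,t}(\theta)$ have jointly measurable densities. Finally, $\Q_{s,x}(\theta)$ is weakly continuous in $(\theta,x)$, in particular under uniform convergence of $\theta$.

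We fix $y\in\mathbb R$. The quenched law is $\Q_{1,y}$ and the annealed law is $\hQ:=\W(\dd\theta)\,\Q_{1,y}(\theta)$. We denote by $\rho_t$ the quenched law of $Y_t$, and by $\|\cdot\|$ the total variation norm, which is the ${\rm L}^1$ norm for densities. The Gibbs measure of a bounded interval $J$ is
\[
\pi_{t,J}(\dd x):=\frac{e^{-\theta(x)/T(t)}\,\mathbf 1_J(x)\,\dd x}{\int_Je^{-\theta/T(t)}} .
\]
The constants $C,c,K>0$ depend only on $\beta$. In quenched statements, ``for $t$ large'' means for $\W$-almost all $\theta$ and all $t$ beyond a finite time $t_0(\theta)$.

\subsection{Local equilibrium and localization}

\begin{thm}\label{T1}
Assume that $\beta<1/4$. For $t$ large and all $1\le s\le t/4$, $|x|\le t/4$ and $H\in[T(t),h(t)]$, the law $\rho$ of $Y_t$ under $\Q_{s,x}$ satisfies
\[
\Big\|\rho-\sum_J\rho(J)\,\pi_{t,J}\Big\|\le(\log t)^{15}\exp\Big(-\frac{h(t)-H}{T(t)}\Big)+\frac Ct,
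\]
where $J$ runs over the $H$-valleys.
\end{thm}

The main step is to bound the ${\rm L}^1$ norm of the time derivative of the density by $(\log t)^6/t$. In dimension one, this bounds the probability current through every point.

\begin{thm}\label{T2}
Assume that $0\le\beta<1/4$. Then
\begin{equation}\label{tv}
\big\|\rho_t-\pi_{t,J_{h(t)}(y)}\big\|\xrightarrow[t\to\infty]{}0\quad\text{in $\W$-probability}.
\end{equation}
Moreover, under $\hQ$,
\begin{equation}\label{limits}
\frac{Y_t-b_{h(t)}(y)}{t^{2\beta}}\law\xi\qquad\text{and}\qquad\frac{Y_t}{t^{2\beta}\log^2t}\law(1-4\beta)^2\,\hat b .
\end{equation}
\end{thm}

\subsection{Freezing}

\begin{thm}\label{T3}
Assume that $\beta<0$. Then $Y_\infty:=\lim_{t\to\infty}Y_t$ exists $\hQ$-almost surely, and $|Y_t-Y_\infty|=O(t^{2\beta}\log^3t)$. Moreover, under $\hQ$,
\begin{equation}\label{frozen}
\bigg(\frac{\theta(Y_\infty+t^{2\beta}\,\cdot\,)-\theta(Y_\infty)}{t^\beta}\,,\ \frac{Y_t-Y_\infty}{t^{2\beta}}\bigg)\law(R,\xi),
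\end{equation}
with the topology of locally uniform convergence in the first coordinate.
\end{thm}

The difficulty in (\ref{frozen}) is that the diffusion selects its valley among polynomially many, so this valley need not be typical. We first show that $Y_t$ is almost independent of the details of $\theta$ below the length $t^{2\beta}(\log t)^{-20}$. We then show that the bottom of the selected valley stays the same long enough for these details to govern the motion. We do not claim that the exponent $3$ in the almost sure bound is optimal.

By (\ref{frozen}), the potential around $Y_\infty$ looks in distribution like a Brownian path around a local minimum. Nevertheless, $Y_\infty$ is not such a point.

\begin{thm}\label{T4}
Assume that $\beta<0$. For $\W$-almost all $\theta$, the quenched law of $Y_\infty$ is singular with respect to Lebesgue measure and has no atom. In particular, $Y_\infty$ is almost surely not a local minimum of $\theta$.
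\end{thm}

\section{Application to the fluctuating Ornstein--Uhlenbeck potential}\label{s3}

The main theorems of \cite{Off} are stated for $Z_t:=e^{-t/2}Y_{e^t}$. This is the diffusion in the potential
\[
x^2/2+e^{-rt}e^{-t/4}\theta(e^{t/2}x),\qquad r:=\beta-1/4 .
\]
They cover $r\ge0$. Theorems \ref{T2} and \ref{T3} give all the remaining values by this change of variables.

\begin{coro}
The following convergences hold under the annealed law.
\begin{enumerate}
\item If $-1/4\le r<0$, then $t^{-2}e^{-2rt}Z_t\to16r^2\,\hat b$ and $e^{-2rt}(Z_t-e^{-t/2}b_{h(e^t)}(y))\to\xi$ in distribution.
\item If $r<-1/4$, then $e^{t/2}Z_t\to Y_\infty$ almost surely, and $e^{-2rt}(Z_t-e^{-t/2}Y_\infty)\to\xi$ in distribution.
\end{enumerate}
\end{coro}

\section{Preliminaries of Theorems \ref{T1} and \ref{T2}}\label{s4}

From now on $\beta<1/4$ and $a:=1/T$. Dots denote time derivatives and primes denote space derivatives.

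\subsection{Barriers and confinement}

For $1\le s<t$, let $a_-$ and $a_+$ be the minimum and maximum of $a$ on $[s,t]$. The next lemma, and its mirror image, use a variant of the pseudo-scale function of \cite{Off}.

\begin{lem}\label{barrier}
Let $x<z$ satisfy $\theta\le\theta(z)$ on $[x,z]$, and put $H:=\theta(z)-\theta(x)$. Let $0<w\le(z-x)/2$ be such that $\theta$ oscillates by at most $3T(t)$ on $[x,x+w]$ and on $[z-w,z]$. Let $3\le a_-G\le a_-H-3$. Suppose that $v\le x$, or that $x<v<z$ and $\theta\le\theta(z)-G$ on $[x,v]$. Then
\[
\Q_{s,v}(Y\text{ hits $z$ by time }t)\le C\,\frac{z-x}{w}\Big(1+\log\frac{a_+}{a_-}\Big)e^{-a_-G}+C\,\frac{t}{w^2}\,e^{-a_-H}.
\]
\end{lem}

\begin{proof}
Take $\chi\in{\rm C}^1$ equal to $0$ on $(-\infty,x]$ and to $1$ on $[x+w,\infty)$, with $0\le\chi'\le2/w$. For a level $m$, set
\[
F(u,p):=\int_x^pe^{a(u)(\theta-m)}\chi\ \ge0,\qquad\text{so that}\quad\mathcal L_uF=\tfrac12e^{a(u)(\theta-m)}\chi' .
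\]
We estimate these functions for $s\le u\le t$ and $p\le z$.

If $\beta<0$, take $m=\theta(z)$. Then $\dot F\le0$, $\mathcal L_uF\le e^{3-a_-H}/w$, $F(u,z)\ge e^{-3}w$ and $F(s,v)\le(z-x)e^{-a_-G}$.

If $\beta\ge0$, take $m=\theta(z)-G$. Now $\dot a\le0$, so only the points where $\theta<m$ contribute positively to $\dot F$. Since $\lambda e^{-a\lambda}\le1/a$, we get $\dot F\le(z-x)|\dot a|/a$. Also $\mathcal L_uF\le e^{3-a_-(H-G)}/w$, $F(u,z)\ge we^{a_-G-3}$ and $F(s,v)\le z-x$.

In both cases, optional stopping at the hitting time of $z$ gives the bound.
\end{proof}

Call an interval \emph{$(H,q)$-regular} if $\theta$ oscillates by at most $H$ on each subinterval of length at most $H^2/q$, and if each subinterval of length $qH^2$ contains an ascent and a descent of height $H$. Within such an interval, a slope of an $H$-valley has length at most $qH^2$.

Gaussian tails, independence of increments and a covering argument give, for $q\ge1$,
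\begin{equation}\label{reg}
\W\big(I\text{ is not $(H,q)$-regular}\big)\le C(1+q|I|/H^2)\,e^{-cq}.
\end{equation}
Regularity with parameter $q$ at two consecutive powers of $2$ implies regularity with parameter $4q$ at all heights between them.

\begin{lem}\label{conf}
There is $K$ such that the following holds for $t$ large, with $n:=\log t$.
\begin{enumerate}
\item[(a)] The interval $[-t^2,t^2]$ is $(H,Kn)$-regular for all $H\in[t^{-|\beta|-1},t]$.
\item[(b)] Let $\tilde\theta\in\Theta$ satisfy $|\tilde\theta-\theta|\le T(t)$ on $[-t^2,t^2]$. For $1\le s<t$ and $|x|\le t$,
\[
\Q_{s,x}(\tilde\theta)\Big(\sup_{s\le u\le t}|Y_u-x|\ge Kn^3a_-^{-2}\Big)\le1/t .
\]
\item[(c)] If $\beta<0$ and $|x|\le t$, then $\Q_{t,x}\big(\sup_{u\ge t}|Y_u-x|\ge Kn^3T(t)^2\big)\le1/t$.
\end{enumerate}
\end{lem}

\begin{proof}
Each assertion remains true when $K$ is increased. Part (a) follows from (\ref{reg}) and the Borel--Cantelli lemma, with $t$ and $H$ powers of $2$.

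For (b), put $H:=K'n/a_-$. By (a) at height $2H$, the function $\tilde\theta$ has an ascent of height $H$ within distance $4KnH^2$ to the right of $x$. Stop this ascent when it first gains $H$. Apply Lemma \ref{barrier} with $w=T(t)^2/(Kn)$ and $G=H-3/a_-$. The bound is $t^Ce^{-K'n}$, which is at most $1/(2t)$ for a suitable $K'$. The left side is symmetric.

Part (c) follows by summing (b) over the time intervals $[2^kt,2^{k+1}t]$, $k\ge0$.
\end{proof}

\subsection{Reflected diffusions and smooth approximations}

Let $I$ be a compact interval. Extend $\theta|_I$ to $\mathbb R$ by successive reflections, run the diffusion in this potential, and fold it back onto $I$. This defines the diffusion \emph{reflected in $I$}. By uniqueness it is a Markov process, and it has the law of $Y$ until it hits $\partial I$.

Convolution with an even mollifier gives smooth potentials with the same symmetries, whose reflected diffusions converge weakly. For a smooth potential, let $U(u,x)$ be $a(u)\theta(x)$ plus a smooth function of $u$. After the initial time, the density is smooth and positive, and
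\begin{equation}\label{FP}
\dot\rho=\tfrac12(\rho\phi')',\qquad\phi:=\log(|I|\rho)+U,\qquad\phi'=0\ \text{ on }\partial I .
\end{equation}
We write $\I:=\int\rho\,\phi'^2$ for the Fisher information.

All computations with (\ref{FP}) are made for smooth potentials. The resulting bounds on laws involve the values of $\theta$ and not its derivatives. They pass to the limit by weak convergence and lower semicontinuity of $\|\cdot\|$.

\subsection{The time derivative of the density}

Free energy estimates are classical in simulated annealing, see \cite{Mic}. We supplement them with an estimate at a fixed time.

\begin{lem}\label{dot}
Let $A\ge1$ and $0<\kappa\le|I|^{-2}$. Suppose that $|U|\le A$, $|\dot U|\le\kappa$ and $|\ddot U|\le\kappa^2$ on $[t-2/\kappa,t]\times I$. For any initial law at time $t-2/\kappa$,
\[
\int_{t-1/\kappa}^t\I\,\dd u\le10A\qquad\text{and}\qquad\|\dot\rho_t\|\le16\,\kappa\sqrt A .
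\]
\end{lem}

\begin{proof}
\emph{Step 1.} The free energy $F:=\int\rho\phi$ satisfies $F\ge-A$ and $\dot F\le-\I/2+\kappa$. The minimum of $e^{\phi/2}$ is at most $e^{A/2}$. By the Cauchy--Schwarz inequality, its oscillation is at most $\frac12e^{A/2}|I|\sqrt\I$. Hence
\[
e^F\le\max e^\phi\le2e^A\big(1+\I/(4\kappa)\big),\qquad\text{and so}\qquad\dot F\le\kappa(3-e^{F-A}).
\]
Thus $G:=e^{A-F}$ satisfies $\dot G\ge\kappa(1-3G)$, which gives $F(t-1/\kappa)\le A+2$. Integrating $\I\le2\kappa-2\dot F$ proves the first bound.

\emph{Step 2.} Put $\omega:=\dot\rho/\rho$, $\psi:=\dot\phi=\omega+\dot U$, $S:=\int\rho\psi^2$ and $D:=\int\rho\psi'^2$. We have $\ddot\rho=\frac12(\rho\omega\phi'+\rho\psi')'$ and $\dot\psi=\ddot\rho/\rho-\omega^2+\ddot U$. Integration by parts gives
\[
\dot S=\int\rho\omega\psi^2-\int\rho\omega\psi'\phi'-D-2\int\rho\psi\omega^2+2\int\rho\psi\ddot U .
\]
In the second integral, write $\omega=\psi-\dot U$ and use $-\int\rho\phi'\psi\psi'=\int\rho\omega\psi^2$. The cubic terms cancel, leaving
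\[
\dot S=-D+2\int\rho\omega\psi\dot U+\int\rho\dot U\psi'\phi'+2\int\rho\psi\ddot U
\le-\frac D2+4\kappa S+\frac{\kappa^2}2\I+2\kappa^3 .
\]
Moreover $S=-\frac12\int\rho\phi'\psi'+\int\rho\dot U\psi$, whence $S\le\sqrt{\I D}+\kappa^2$. With $\sigma:=u-t+1/\kappa\in[0,1/\kappa]$, we obtain
\[
\frac{\dd}{\dd u}(\sigma^2S)\le6\sigma\sqrt{\I D}-\frac{\sigma^2D}2+\frac\I2+8\kappa\le19\,\I+8\kappa .
\]
By Step 1, $S(t)\le200A\kappa^2$. Finally, $\|\dot\rho\|=\int\rho|\omega|\le\sqrt S+\kappa$.
\end{proof}

We shall use the lemma in the following setting. For $t$ large, $n:=\log t$ and $|x|\le t/2$, start from $x$ at time $t/4$ the diffusion reflected in
\begin{equation}\label{I}
I:=[x-n^4T(t)^2,\ x+n^4T(t)^2].
\end{equation}
By Lemma \ref{conf}(a), $U:=a(u)(\theta-\theta(x))$ is at most $Cn^{5/2}$ in absolute value on $[t/4,t]\times I$. We can therefore take $A=n^3$ and $\kappa=n^4/t$. Indeed $\kappa|I|^2=4n^{12}t^{4\beta-1}\le1$, because $\beta<1/4$. For the density $\rho$ of this reflected diffusion, we get
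\begin{equation}\label{key}
\sup_{t/2\le u\le t}\|\dot\rho_u\|\le n^6/t\qquad\text{and}\qquad\int_{t/2}^t\I\,\dd u\le n^8 .
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{s5}

By Lemma \ref{conf}(b), $|Y_{t/4}|\le t/2$ except with probability $1/t$. By the Markov property and convexity, we may start at time $t/4$ from a point $x$ with $|x|\le t/2$.

Except with probability $1/t$, the process then stays within $Cn^3T(t)^2$ of $x$ up to time $t$. The $H$-valleys which meet this neighbourhood have length at most $2KnH^2\le Cn^3T(t)^2$, so they lie in the interval (\ref{I}). At the cost of an error $C/t$, it is thus enough to treat the reflected diffusion on the valleys $J\subset I$.

Integrating (\ref{FP}) in space and using $\int\dot\rho=0$, we find $|(e^U\rho)'|\le\|\dot\rho\|\,e^U$. Let $b$ be the bottom of $J$ and put $c_J:=e^{U(b)}\rho(b)$, at time $t$. For $v\in J$, (\ref{valley}) gives
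\[
|\rho(v)-c_Je^{-U(v)}|\le\|\dot\rho\|\,\Big|\int_b^ve^{U(p)-U(v)}\dd p\Big|\le\|\dot\rho\|\,|J|\,e^{H/T(t)} .
\]
For the smooth approximations the intervals $J$ are kept fixed, and $H$ is replaced here by $H+o(1)$. Integrate over $J$ and normalize, which costs a factor $2$. By (\ref{key}) and (\ref{h}),
\[
\sum_{J\subset I}\big\|\rho\mathbf 1_J-\rho(J)\pi_{t,J}\big\|\le2\,\frac{n^6}t\,|I|^2e^{H/T(t)}=8n^{14}e^{-(h(t)-H)/T(t)} .
\]
The theorem follows.\hfill$\Box$

\section{Proof of Theorem \ref{T2}}\label{s6}

Write $n=\log t$, $h=h(t)$, $J=J_h(y)$ and $b=b_h(y)$. Let $z$ be the endpoint of $J$ on the same side of $b$ as $y$. For $0<\ve<1/2$, let $E_\ve$ be the event that
\[
J_{(1-\ve)h}(y)=J_{(1+\ve)h}(y)\qquad\text{and}\qquad\theta\le\theta(z)-\ve h\ \text{ between $b$ and $y$}.
\]
By translation and scaling, $\W(E_\ve)$ does not depend on $t$. It tends to $1$ as $\ve\to0$. For the first condition, $H\mapsto J_H(y)$ is piecewise constant, and by scaling a given $H$ is almost surely not one of its countably many jumps. For the second, almost surely $y$ is not a local maximum and distinct local maxima have distinct values.

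On $E_\ve$, apply Lemma \ref{barrier} to both slopes of $J$, with $s=1$, $v=y$, $G=\ve h$ and $w=T(t)^2/(Kn)$. Here $a_-=1/T(t)$, and the slopes have height at least $(1+\ve)h$. By (\ref{h}), for $t$ large,
\[
\rho_t(J^c)\le n^Ce^{-\ve h/T(t)}=n^Ct^{-\ve(1-4\beta)} .
\]
On $E_\ve$ the interval $J$ is a $(1-\ve)h$-valley. Theorem \ref{T1} with $H=(1-\ve)h$ now proves (\ref{tv}).

Let $\gamma_\lambda$ be the $\W$-average of the image of $\pi_{1,J_\lambda(0)}$ under $x\mapsto x-b_\lambda(0)$. By (\ref{tv}) and Brownian scaling, the annealed law of $(Y_t-b)/T(t)^2$ is at distance $o(1)$ from $\gamma_{(1-4\beta)\log t}$. For $\beta=0$, this and (\ref{tanaka}) show that $\gamma_\lambda$ converges weakly to the law of $\xi$. The first limit in (\ref{limits}) follows for every $\beta\in[0,1/4)$. So does the second, because $(b-y)/h^2$ has the law of $\hat b$ and $T(t)/h\to0$.\hfill$\Box$

\section{Preliminaries of Theorems \ref{T3} and \ref{T4}}\label{s7}

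In the rest of the paper $\beta<0$. The function $h$ then eventually decreases to $0$, and $h^{-1}$ denotes its inverse there.

\subsection{Almost sure convergence and traps}

By Lemma \ref{conf}(b) with $s=1$, we have $\rho_t([-t,t]^c)\le1/t$ for $t$ large. Part (c) of that lemma and the Borel--Cantelli lemma along $t=2^k$ show that $Y_\infty$ exists and that
\begin{equation}\label{as}
|Y_t-Y_\infty|=O(t^{2\beta}\log^3t)\quad\text{almost surely}.
\end{equation}
We say that $Y$ \emph{reaches} $z$ if it equals $z$ at some finite or infinite time. In this subsection $u$ is large, $n:=\log u$ and $\ve_u:=n^{-1/2}$.

\begin{lem}\label{freeze}
If $v,z\in[-u,u]$ and $\theta(z)\ge\theta(v)+(1+\ve_u/2)h(u)$, then $\Q_{u,v}(Y\text{ reaches }z)\le e^{-\sqrt n/4}$.
\end{lem}

\begin{proof}
Put $H:=(1+\ve_u/3)h(u)$, and let $z_1$ be the first point from $v$ towards $z$ where $\theta=\theta(v)+H$. By regularity, $|z-z_1|\ge T(u)^2/(Kn)$. Define $u_1$ by $T(u_1)=n^{-3}T(u)$.

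Apply Lemma \ref{barrier} on the time interval $[u,u_1]$, with $G=H-3T(u)$ and $w=T(u_1)^2/(K\log u_1)$. By (\ref{h}), $z_1$ is hit by time $u_1$ with probability at most $n^Ce^{-\sqrt n/3}$. By Lemma \ref{conf}(c), used at times $u$ and $u_1$, the process moves by at most $2Kn^{-3}T(u)^2$ after $u_1$, except with probability $2/u$. This distance is less than $|z-z_1|$.
\end{proof}

A \emph{trap at time $u$} is an interval which is both a $(1-\ve_u)h(u)$-valley and a $(1+\ve_u)h(u)$-valley. At the height $(1-\ve_u)h(u)$, the error in Theorem \ref{T1} at time $u$ is at most $e^{-\sqrt n/2}$.

\begin{lem}\label{trap}
Let $J\subset[-u,u]$ be a trap at time $u$, and put $\theta_J:=\min_J\theta$. Start $Y$ at time $u$ with law $\pi_{u,J}$, and let $\mathcal S$ be the event that it does not reach $\partial J$.
\begin{enumerate}
\item[(a)] The probability of $\mathcal S^c$ is at most $2e^{-\sqrt n/4}$.
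\item[(b)] For $u\le u_1\le\infty$, we have $\E[(\theta(Y_{u_1})-\theta_J)\mathbf 1_{\mathcal S}]\le5T(u)\log n$.
\item[(c)] If $1\le T(u)/T(u_1)\le1+n^{-1/5}$, the law of $Y_{u_1}$ is within $Cn^{-1/5}\log n$ of $\pi_{u_1,J}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N(s):=\int_Je^{-(\theta-\theta_J)/T(s)}$. Regularity gives $|J|\le Cn^3T(u)^2$ and $N(u)\ge cT(u)^2/n$, so $|J|/N(u)\le n^5$. Hence $\pi_{u,J}(\theta>\theta_J+\ve_uh(u)/2)\le n^5e^{-\sqrt n/2}$, and (a) follows from Lemma \ref{freeze}.

For the diffusion reflected in $J$, put
\[
\mathcal H:=\int\rho\log(|J|\rho)\ge0,\qquad\Phi:=\int\rho\,(\theta-\theta_J)+T\mathcal H .
\]
By (\ref{FP}), $\dot\Phi=-T\I/2+\dot T\mathcal H\le0$. Initially $\Phi=T(u)\log(|J|/N(u))$. So the mean of $\theta-\theta_J$ never exceeds $5T(u)\log n$. This proves (b), with bounded convergence when $u_1=\infty$.

Since $\dot a\ge0$, the function $N(u)^{-1}e^{-a(s)(\theta-\theta_J)}$ is a subsolution of the linear equation (\ref{FP}) for $s\ge u$. By the maximum principle, the reflected law at time $u_1$ dominates $(N(u_1)/N(u))\,\pi_{u_1,J}$. Jensen's inequality under $\pi_{u,J}$ gives $N(u_1)/N(u)\ge\exp(-5n^{-1/5}\log n)$. Together with (a), this proves (c).
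\end{proof}

\begin{lem}\label{good}
Put $H:=h(u)/8$. Let $1\le q\le n$, $|x|\le u/2$ and $d:=256qH^2$. Suppose that $[x-4d,x+4d]$ is $(H',q)$-regular for all $H'\in[H/2,16H]$.
\begin{enumerate}
\item[(a)] For all $\lambda\in[4H,8H]$ outside a set of Lebesgue measure at most $Cq^2n^{-1/2}H$, every point of $[x-2d,x+2d]$ lies in a trap at time $h^{-1}(\lambda)$.
\item[(b)] From any starting point, a given subinterval of $[x-2d,x+2d]$ of length $d$ is crossed in a given direction after time $u$ with probability at most $e^{-\sqrt n/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
The $H$-maxima in $[x-4d,x+4d]$ are at least $H^2/(4q)$ apart, so there are at most $Cq^2$ of them. For each such point $z$, let $\lambda_z$ be the supremum of the $H'$ for which $z$ is an $H'$-maximum. Discard the $\lambda$ such that $|\lambda_z/\lambda-1|\le n^{-1/2}$ for some $z$.

Take a remaining $\lambda$ and put $\ve:=\ve_{h^{-1}(\lambda)}\le n^{-1/2}$. A $(1-\ve)\lambda$-valley meeting $[x-2d,x+2d]$ has length at most $d/2$. Its endpoints are therefore among the points $z$, and so are $(1+\ve)\lambda$-maxima. This proves (a).

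The subinterval in (b) contains an ascent and a descent of height $16H=2h(u)$. Apply Lemma \ref{freeze} at the hitting time of the foot of the relevant one.
\end{proof}

\subsection{Decoupling from the fine structure of the environment}

\begin{lem}\label{stab}
Let $t$ be large and $n:=\log t$. Let $\tilde\theta\in\Theta$ satisfy $|\tilde\theta-\theta|\le\eta T(t)$ on $[-t^2,t^2]$. For $t/2\le t_1\le t$,
\[
\big\|\rho_{t_1}-\rho_{t/2}P_{t/2,t_1}(\tilde\theta)\big\|\le n^7\eta+C/t .
\]
\end{lem}

\begin{proof}
We may assume $\eta\le n^{-6}$. As in Section \ref{s5}, Lemma \ref{conf}(b) allows us to start at time $t/4$ from a point $x$ with $|x|\le t/2$, and to reflect both processes in the interval (\ref{I}). The cost is $C/t$.

Let $\rho$ be the reflected density in the potential $\theta$. On $[t/2,t_1]$, put $V:=a(u)(\tilde\theta-\theta)$ and $\hat\rho:=e^{-V}\rho$. Let $\tilde{\mathcal L}$ be the generator for $\tilde\theta$. Then $\tilde{\mathcal L}^*\hat\rho=\frac12(\hat\rho\phi')'$, so that
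\[
\partial_u\hat\rho-\tilde{\mathcal L}^*\hat\rho=f+(\hat\rho\zeta)',\qquad f:=(e^{-V}-1)\dot\rho-\dot V\hat\rho,\quad\zeta:=\tfrac12(e^V-1)\phi' .
\]
Since $|V|\le\eta$ and $|\dot V|\le C\eta/t$, (\ref{key}) gives $\iint|f|\le C\eta n^6$ and $\iint\hat\rho\zeta^2\le C\eta^2n^8$.

Let $g$ solve $\dot g+\tilde{\mathcal L}g=0$ with Neumann conditions and a smooth terminal value at $t_1$ bounded by $1$. Then $|g|\le1$, and
\begin{align*}
\frac{\dd}{\dd u}\int\hat\rho g&=\int fg-\int\hat\rho\zeta g',\\
\frac{\dd}{\dd u}\int\hat\rho g^2&=\int\hat\rho g'^2+\int fg^2-2\int\hat\rho\zeta gg' .
\end{align*}
By the second identity, $M:=\iint\hat\rho g'^2$ satisfies $M\le C+C\sqrt M$, so $M\le C$. By the first, $\int\hat\rho g$ changes by at most $C\eta n^6$ between times $t/2$ and $t_1$. Since $\|\hat\rho-\rho\|\le2\eta$, the lemma follows.
\end{proof}

Let $\mathcal G_\ell$ be the $\sigma$-field generated by the values of $\theta$ on $\ell\mathbb Z$. The intervals between consecutive points of $\ell\mathbb Z$ are called \emph{cells}. Let $\ell(s)$ be the largest power of $2$ not exceeding $T(s)^2(\log s)^{-20}$.

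\begin{prop}\label{dec}
As $s\to\infty$, we have $\E_\W\big\|\rho_s-\E_\W[\rho_s\,|\,\mathcal G_{\ell(s)}]\big\|\to0$.
\end{prop}

\begin{proof}
Let $\tilde\theta$ be the piecewise affine interpolation of $\theta$ on $\ell(s)\mathbb Z$. By Lemma \ref{conf}(a) at time $2s$, the hypothesis of Lemma \ref{stab} holds for every $t\le2s$ with $\eta=C(\log s)^{-19/2}$.

Fix $s_0=2^{k_0}$. Replace $\theta$ by $\tilde\theta$ on one time interval $[2^k,2^{k+1}\wedge s]$ after another, starting from the last and ending with $k=k_0$. Markov kernels contract $\|\cdot\|$. Therefore, on $\{t_0(\theta)\le s_0\}$,
\[
\|\rho_s-\rho_{s_0}P_{s_0,s}(\tilde\theta)\|\le C(\log s)^{8-19/2}+C/s_0 .
\]
By martingale convergence, $\E_\W[\rho_{s_0}|\mathcal G_{\ell(s)}]\to\rho_{s_0}$ in ${\rm L}^1(\W\otimes\dd x)$. The measure $\nu_s:=\E_\W[\rho_{s_0}|\mathcal G_{\ell(s)}]P_{s_0,s}(\tilde\theta)$ is $\mathcal G_{\ell(s)}$-measurable, and
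\[
\limsup_{s\to\infty}\E_\W\|\rho_s-\nu_s\|\le C/s_0+2\W(t_0>s_0).
\]
The quantity in the statement is at most $2\E_\W\|\rho_s-\nu_s\|$. Now let $s_0\to\infty$.
\end{proof}

\subsection{The environment around the diffusion}

From here on $t\to\infty$, $n:=\log t$ and $T:=T(t)$. We write \emph{w.h.p.}\ for ``with $\hQ$-probability tending to $1$''. For a fixed $j\ge0$, define $t_j$ by $T(t_j)=n^jT$, and put $\ell_j:=\ell(t_j)\asymp n^{2j-20}T^2$. By (\ref{as}), w.h.p.
\begin{equation}\label{radius}
\sup_{u\ge t_j}|Y_u-Y_{t_j}|\le n^{2j+4}T^2 .
\end{equation}
By Proposition \ref{dec}, the law of $(\theta,Y_{t_j})$ is at distance $o(1)$ from a \emph{decoupled law}. Under that law, $\theta$ is a Wiener path which is conditionally independent of $Y_{t_j}$ given $\mathcal G_{\ell_j}$.

\begin{lem}\label{union}
Fix $j$, and let $0<w\le\varrho\le1$. For $x\in w\mathbb Z$, let $A_x$ be an event with $\W(A_x)\le p$ which depends only on the increments of $\theta$ within distance $\ell_jn^{-3}/2$ of $x$. Then
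\[
\hQ\big(A_x\text{ occurs for some $x\in w\mathbb Z$ with }|x-Y_{t_j}|\le\varrho\big)\le6p\varrho/w+o(1),
\]
where $o(1)$ does not depend on $w$, $\varrho$ or the events.
\end{lem}

\begin{proof}
Write $\ell=\ell_j$. Given $\mathcal G_\ell$, the path consists of independent Brownian bridges. Consider a cell with total increment $\Delta$, and a subinterval of length $\lambda\ell$, with $\lambda\le n^{-3}$, whose increment is $\Delta_1$. The conditional density of the increments on the subinterval, with respect to Wiener measure, is
\[
(1-\lambda)^{-1/2}\exp\Big(\frac{\Delta^2}{2\ell}-\frac{(\Delta-\Delta_1)^2}{2(1-\lambda)\ell}\Big)\le(1-\lambda)^{-1/2}e^{\Delta\Delta_1/\ell}.
\]
Let $\mathcal R$ be the event in Lemma \ref{conf}(a). On $\mathcal R$, we have $|\Delta\Delta_1|/\ell\le Kn^{-1/2}$ for the cells in $[-t^2,t^2]$. At most two cells are involved in $A_x$. Hence $\W(A_x\cap\mathcal R\,|\,\mathcal G_\ell)\le2p$ for $|x|\le t$. A union bound under the decoupled law concludes, since w.h.p.\ $\mathcal R$ holds and $|Y_{t_j}|\le t/2$.
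\end{proof}

Let $I_j$ be the union of the cells of $\ell_j\mathbb Z$ which come within $n^{2j+5}T^2$ of $Y_{t_j}$. Let $m_j$ be the point where $\theta$ is minimal on $I_j$.

\begin{lem}\label{bessel}
Fix $j$. The pair $(\theta,Y_{t_j})$ can be coupled with a two-sided Bessel process $R$ so that, w.h.p.,
\[
\theta(m_j+z)-\theta(m_j)=R(z)\qquad\text{for all }|z|\le n^{2j-80}T^2 .
\]
\end{lem}

\begin{proof}
By the arcsine law, a Brownian path on an interval of length $\ell_jn^{-3}/2$ attains its minimum within $\ell_jn^{-56}$ of a given endpoint with probability at most $Cn^{-53/2}$. The interval $I_j$ has at most $Cn^{25}$ cells. By Lemma \ref{union}, w.h.p.\ $m_j$ is at distance at least $\ell_jn^{-56}$ from $\ell_j\mathbb Z$.

We use the decomposition of a Brownian bridge at its minimum \cite{Wil,AGP}. Given the value and position of the minimum, the two parts of the path, seen from that point, are independent three-dimensional Bessel bridges started at $0$.

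Under the decoupled law, condition on $\mathcal G_{\ell_j}$, on $Y_{t_j}$, and on the value and position of the minimum in every cell. This determines $m_j$. W.h.p., each of the two Bessel bridges issued from $m_j$ has a length $L\ge\ell_jn^{-56}$ and a terminal height at most $\sqrt{KnL}$. Such a bridge is the norm of a Brownian bridge in $\mathbb R^3$ from $0$ to a point $v$ with $|v|^2\le KnL$. On $[0,Ln^{-2}]$, the latter has density
\[
(1-n^{-2})^{-3/2}\exp\Big(\frac{|v|^2}{2L}-\frac{|v-B(Ln^{-2})|^2}{2(1-n^{-2})L}\Big)
\]
with respect to a Brownian motion $B$ in $\mathbb R^3$. This density tends to $1$ in probability, hence in ${\rm L}^1$, uniformly in $L$ and $v$. Finally, $Ln^{-2}\ge\ell_jn^{-58}\ge n^{2j-80}T^2$.
\end{proof}

The extra randomness in this coupling is taken independent of $(\theta,Y)$.

\section{Proof of Theorem \ref{T3}}\label{s8}

By (\ref{as}), only (\ref{frozen}) remains to be proved. Set
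\[
k_*:=5020,\qquad\bar H:=n^{k_*-13}T,\qquad\varrho:=3n^{2k_*+4}T^2,\qquad w:=T^2/n^2,\qquad\delta:=n^{-1/3}.
\]
We apply Lemma \ref{union} with $j=k_*$ and these values of $w$ and $\varrho$. Since $n^2\bar H^2=o(\ell_{k_*}n^{-3})$, events of range $n^2\bar H^2$ are allowed.

Call a point $x$ \emph{$H$-stable} if, in both directions from $x$, the path reaches $\theta(x)+H$ before $\theta(x)-\delta H$.

\subsection{Stability of the limit point}

\begin{lem}\label{stable}
W.h.p., every point within $w$ of $Y_\infty$ is $H$-stable for all $H\in[T,\bar H]$, and $Y_t$ is $H$-stable for all $H\in[h(t),\bar H]$.
\end{lem}

\begin{proof}
Put $s:=t_{k_*}$ and $q:=n^{1/20}$. Let $A_x$ be the event that $[x-nH^2,x+nH^2]$ fails to be $(H,q/4)$-regular for some power of two $H\in[T/4,32\bar H]$. By (\ref{reg}), $\W(A_x)\le n^Ce^{-cq}$. By Lemma \ref{union}, w.h.p.\ the interval $[Y_s-\varrho,Y_s+\varrho]$ is $(H,q)$-regular for all $H\in[T/2,16\bar H]$.

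Let $\Omega_t$ be the event that this holds, that (\ref{radius}) holds for $j=k_*$, that $\sup_u|Y_u|\le s/4$, and that the quenched lemmas apply from time $s$ on. Then $\hQ(\Omega_t)\to1$.

Fix $H=2^kT\le\bar H$ with $k\ge0$, and put $u_0:=h^{-1}(8H)\ge s$. On $\Omega_t$, Lemma \ref{good} applies at time $u_0$ with $x=Y_{u_0}$. By part (b), the process stays within $d$ of $Y_{u_0}$ afterwards, except with probability $e^{-c\sqrt n}$. By part (a) and Fubini's theorem, there is a deterministic time $u$ with $h(u)\in[4H,8H]$ such that
\[
\hQ\big(\Omega_t\cap\{Y_u\text{ lies in no trap at time }u\}\big)\le Cn^{-2/5}.
\]
Now fix $u_1\in[u,\infty]$, and use Theorem \ref{T1} at time $u$, Lemma \ref{trap} and Markov's inequality. Outside a part of $\Omega_t$ of probability at most $Cn^{-2/5}$, the point $Y_{u_1}$ lies in a trap $J$ at time $u$, and
\[
\theta(Y_{u_1})-\theta_J\le\sqrt n\,T(u)\le Cn^{-1/2}H .
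\]
Within distance $w$ of $Y_{u_1}$, the potential varies by at most $Cn^{-1/2}T$. At both ends of $J$ it exceeds $\theta_J+4H$. So every point within $w$ of $Y_{u_1}$ is $H'$-stable for all $H'\in[H,2H]$.

Take $u_1=\infty$, and also $u_1=t$ when $2H\ge h(t)$, in which case $u\le t$. A union bound over the $O(\log n)$ values of $k$ finishes the proof.
\end{proof}

\subsection{Identification of the bottom}

\begin{prop}\label{bottom}
W.h.p., $|Y_\infty-m_{50}|\le n^{-1/2}T^2$ and $|Y_t-m_{50}|\le n^{-1/2}h(t)^2$.
\end{prop}

\begin{proof}
\emph{Step 1: few changes of bottom.} Let $\cC_x(H)$ be the component of $\{\theta<\theta(x)+H\}$ containing $x$. Put $H_k:=2^kT$, and let $L=O(\log n)$ be the largest $k$ with $H_k\le\bar H$. Call $k<L$ a \emph{record} for $x$ if $\theta$ has a smaller minimum on $\cC_x(H_{k+1})$ than on $\cC_x(H_k)$.

Follow a Wiener path on one side of a fixed $x$ until it hits $\theta(x)+H_k$. By the gambler's ruin formula, it then reaches $\theta(x)+H_{k+1}$ before $\theta(x)-\delta H_{k+1}$ with conditional probability at most $(1+\delta)/2$. The conditional probability that it does so and also makes a new minimum is at most $\delta/2$. Hence
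\[
\W\big(x\text{ is $H_k$-stable for all $k\le L$ and has at least $100$ records}\big)\le p:=4^{-L}(1+\delta)^{2L}(2L\delta)^{100}.
\]
Let $A_x$ be this event, with the added requirement $|\cC_x(H_L)|\le n^2\bar H^2$. That requirement is automatic for an $H_L$-stable point of $[-t,t]$ when Lemma \ref{conf}(a) holds. Since $4^{-L}\le4n^{26-2k_*}$,
\[
p\varrho/w\le Cn^{32-100/3}(\log n)^{100}\longrightarrow0 .
\]
Let $x$ be a point of $w\mathbb Z$ nearest to $Y_\infty$. By Lemmas \ref{union} and \ref{stable} and by (\ref{radius}), w.h.p.\ $x$ has at most $99$ records.

\emph{Step 2: a long interval of scales with the same bottom.} Consider the $100$ ranges of heights $[n^{j-41}T,n^{j+4}T]$, for $j\in\{50,100,\dots,5000\}$. No interval $[H_k,H_{k+1}]$ meets two of them. Hence, for some such $j$, the minimum of $\theta$ on $\cC^+:=\cC_x(n^{j+4}T)$ is attained in $\cC^-:=\cC_x(n^{j-41}T)$.

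By regularity, $\cC^+$ contains all points within $n^{2j+6}T^2$ of $x$. By regularity and stability, $|\cC^-|\le4Kn^{2j-81}T^2$. With (\ref{radius}), this gives $\cC^-\subset I_j\subset\cC^+$, so $m_j\in\cC^-$. Since $|Y_t-Y_\infty|\le n^4T^2$ w.h.p., both $Y_\infty$ and $Y_t$ lie within $n^{2j-80}T^2$ of $m_j$.

\emph{Step 3: no competing point.} We have $\mathbb P(\inf_{z\ge1}R(z)\le\eta)\le C\eta$, and $\max_{[-1,1]}R$ has Gaussian tails. Use Lemma \ref{bessel}, scaling, and a union bound over $O(\log n)$ dyadic lengths. W.h.p., for all $100$ values of $j$ and all $T^2/n\le|z|\le n^{2j-80}T^2$,
\begin{equation}\label{envelope}
\theta(m_j+z)-\theta(m_j)\ge n^{-1/20}\sqrt{|z|},\qquad\max_{|v|\le|z|}\theta(m_j+v)-\theta(m_j)\le n^{1/20}\sqrt{|z|}.
\end{equation}
Take $j$ from Step 2. Let $(v,H_*)$ be either $(Y_\infty,T)$ or $(Y_t,h(t))$, and suppose that $z:=|v-m_j|\ge T^2/n$. Put $H:=\max(H_*,2n^{1/20}\sqrt z)\le\bar H$. By (\ref{envelope}), $\theta<\theta(v)+H$ between $v$ and $m_j$. As $v$ is $H$-stable,
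\[
n^{-1/20}\sqrt z\le\theta(v)-\theta(m_j)\le n^{-1/3}H .
\]
This forces $H=H_*$, and then $z\le n^{-1/2}H_*^2$. The last bound is also true when $z<T^2/n$. So the two estimates of the proposition hold with $m_j$ in place of $m_{50}$.

If $j\ge100$, these estimates and (\ref{radius}) show that $m_j\in I_{50}$ and that $I_{50}$ lies within $n^{120}T^2$ of $m_j$. By Lemma \ref{bessel}, $m_j$ minimizes $\theta$ on that neighbourhood. Therefore $m_j=m_{50}$.
\end{proof}

\subsection{Convergence in distribution}

Put $b:=m_{50}$ and $J:=J_{h(t)/2}(b)$. Both are functions of $(\theta,Y_{t_{50}})$. Let $R$ be given by Lemma \ref{bessel} with $j=50$.

W.h.p., $|J|\le Cn^3T^2$, so $\theta(b+\cdot)-\theta(b)=R$ on $J-b$, and $b$ is the bottom of $J$. By (\ref{envelope}), $J$ contains all points within $n^{-1/2}h(t)^2$ of $b$. Hence $Y_t\in J$ w.h.p., by Proposition \ref{bottom}.

Apply Theorem \ref{T1} from the starting point $(t_{50},Y_{t_{50}})$, with $H=h(t)/2$. It shows that the distance between $\pi_{t,J}$ and the conditional law of $Y_t$ given $(\theta,Y_{t_{50}},R)$ tends to $0$ in probability.

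The process $\tilde R:=T^{-1}R(T^2\cdot)$ has the law of $R$. W.h.p., the image of $\pi_{t,J}$ under $x\mapsto(x-b)/T^2$ has density proportional to $e^{-\tilde R}$ on an interval containing $[-n,n]$. As $\int_{\mathbb R}e^{-R}<\infty$ almost surely, $(\tilde R,(Y_t-b)/T^2)$ converges in distribution to $(R,\xi)$. Finally, $(Y_\infty-b)/T^2\to0$ in probability by Proposition \ref{bottom}. Since $R$ is continuous, (\ref{frozen}) follows.\hfill$\Box$

\section{Proof of Theorem \ref{T4}}\label{s9}

\subsection{Singularity}

Let $\Sigma_t$ be the set of $T$-stable points. A fixed point belongs to it with $\W$-probability at most $\delta^2\to0$, whereas $Y_\infty\in\Sigma_t$ w.h.p.\ by Lemma \ref{stable}. Take the lower limit of the sets $\Sigma_t$ along a sequence of times which increases fast enough. Almost surely, this set is Lebesgue negligible and contains $Y_\infty$.

\subsection{Near ties in a Bessel potential}

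In this section $H_k:=2^{-k}$ and $T_k:=H_k/k$. There is a constant $c_0\ge1$ such that, for large $k$, the large times $u$ with $h(u)\in[H_k/2,4H_k]$ satisfy $T_k/c_0\le T(u)\le c_0T_k$ and $\log u\asymp k$. Let $\cC_k$ be the component of $\{R<H_k\}$ containing $0$, and put
\[
N_k:=\int_{\cC_k}e^{-R/(c_0T_k)},\qquad
X_k:=\int_{\mathbb R\setminus\cC_k}e^{-R/(c_0T_k)}\Big/\int_{\cC_k}e^{-c_0R/T_k}.
\]
Let $E_k$ be the event that, on the positive half-line and between the hitting times of $H_k$ and $2H_k$, there is an interval of length $T_k^2$ on which $R\le2T_k$.

\begin{lem}\label{ties}
Let $L,M\ge2$. As $k_0\to\infty$, the following properties hold with probability at least $1-CL^{-c}-C(\log L)/M-o(1)$.
\begin{enumerate}
\item[(a)] $X_k\le M$ for all $k_0<k\le Lk_0$.
\item[(b)] For some $k_1\in(k_0,Lk_0]$, the event $E_{k_1}$ occurs and $N_{k_1}\le MT_{k_1}^2$.
\item[(c)] For all $k\ge k_0$ and $H\in[H_k/8,8H_k]$, the interval $[-kH_k^2,kH_k^2]$ is $(H,k^{1/20})$-regular for $R$.
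\end{enumerate}
\end{lem}

\begin{proof}
A three-dimensional Bessel process started at $x$ has mean occupation density $2z^2/\max(x,z)$ at $z$. So $\E N_k\le CT_k^2$, and the numerator of $X_k$ has mean at most $CT_k^2/k$. By the strong Markov property, this numerator is independent of the denominator. The denominator is at least $e^{-c_0}$ times the hitting time of $T_k$, whose inverse has mean $CT_k^{-2}$. Thus $\E X_k\le C/k$, and (a) fails with probability at most $C(\log L)/M$.

From $H_k$, the process hits $T_k$ before $2H_k$ with probability $1/(2k-1)$. By scaling, $\mathbb P(E_k)\asymp1/k$. These events are independent, so none occurs for $k_0<k\le Lk_0$ with probability at most $CL^{-c}$. Also $N_k$ is independent of $E_k$, so $\mathbb P(E_k,\,N_k>MT_k^2)\le C/(kM)$. This gives (b).

The bound (\ref{reg}) also holds for $R$. Indeed, on each half-line $R$ is the norm of a Brownian motion in $\mathbb R^3$. Moreover, on an interval of length $H^2$ it makes an ascent and a descent of height $H$ with a probability bounded below, uniformly in its starting value. Summing over $k$ gives (c).
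\end{proof}

\subsection{Absence of atoms}

Fix $L,M\ge2$, and choose $\eta>0$ with $2\eta<e^{-2c_0}/(M(1+M))$. Put $s:=t_{50}$ and $b:=m_{50}$, and let $R$ be as in Lemma \ref{bessel}. Let $k_0$ be the least integer with $H_{k_0}\le h(t)$.

Condition on $(\theta,Y_s,R)$. Assume that the identity of Lemma \ref{bessel} and the properties in Lemma \ref{ties} hold, that $|Y_s|\le s/4$, and that the quenched lemmas apply from time $s$ on. For $t$ large enough, we shall show that no point $x$ satisfies
\begin{equation}\label{atom}
|x-b|\le T^2\qquad\text{and}\qquad\Q_{s,Y_s}(Y_\infty=x)\ge1-\eta .
\end{equation}
Suppose that $x$ does.

\medskip
\noindent\emph{Step 1.} Let $k>k_0$, and let $z$ be a point with $\Lambda:=\theta(z)-\theta(b)\in[H_k,2H_k]$. Assume that $x$ and $z$ both belong to the component $\cC$ of $\{\theta\le\theta(z)\}$ containing $b$. We claim that there are a time $u_1$ with $T_k/c_0\le T(u_1)\le c_0T_k$, and an interval $J\supset\cC$ on which $\theta-\theta(b)=R(\cdot-b)$, such that
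\begin{equation}\label{majority}
\pi_{u_1,J}\{v:z\text{ lies in the closed interval with ends $v$ and $x$}\}\le2\eta .
\end{equation}

Apply Lemma \ref{good} around $b$, with $H=\Lambda/4$ and $q=k^{1/20}$. This is allowed by Lemma \ref{ties}(c), because $kH_k^2\le n^{20}T^2$. The exceptional set has measure at most $Ck^{-2/5}\Lambda$. So there is a time $u$ with
\[
(1+k^{-1/4})\Lambda\le h(u)\le(1+2k^{-1/4})\Lambda
\]
at which every point of $[b-2d,b+2d]$ lies in a trap. Let $J$ be the trap containing $b$. Its length is at most $d/2$, its bottom is $b$, and its interior contains $\cC$.

By Theorem \ref{T1}, the law of $Y_u$ is within $o(1)$ of a mixture of Gibbs measures. From a trap other than $J$, the point $x$ is reached with probability $o(1)$, by Lemma \ref{trap}(a). The same holds from outside $[b-2d,b+2d]$, by Lemma \ref{good}(b). Therefore the process started at time $u$ with law $\pi_{u,J}$ converges to $x$ with probability at least $1-\eta-o(1)$.

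Define $u_1$ by $h(u_1)=(1-k^{-1/4})\Lambda$. By Lemma \ref{trap}(c), the law of this process at time $u_1$ is within $o(1)$ of $\pi_{u_1,J}$. By Lemma \ref{trap}(b), $\theta(Y_{u_1})-\theta(b)\le T_k\log^2k$ with probability $1-o(1)$. In that case Lemma \ref{freeze} applies at time $u_1$, and $z$ is reached afterwards with probability $o(1)$. This proves (\ref{majority}).

\medskip
\noindent\emph{Step 2.} Let $\Lambda_x$ be the maximum of $\theta-\theta(b)$ between $b$ and $x$. By regularity, $\Lambda_x\le\sqrt{Kn}\,T<H_{k_0}$.

Suppose first that $\Lambda_x\ge H_{k_1}$. Choose $k\in(k_0,k_1]$ with $\Lambda_x\in[H_k,2H_k]$, and let $z$ be the point where this maximum is attained. The set in (\ref{majority}) contains $b+\cC_k$. Its mass is therefore at least $1/(1+X_k)\ge1/(1+M)>2\eta$, a contradiction.

Suppose now that $\Lambda_x<H_{k_1}$. Take $k=k_1$, and translate by $b$ the interval given by $E_k$. Let $z$ be the point where $\theta$ is maximal between $b$ and this interval. Then $z$ separates the interval from $x$, and the interval lies in $\cC$. Its mass under $\pi_{u_1,J}$ is at least
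\[
\frac{e^{-2c_0}T_k^2}{(1+X_k)N_k}\ge\frac{e^{-2c_0}}{M(1+M)}>2\eta ,
\]
again a contradiction. So no point satisfies (\ref{atom}).

\medskip
\noindent\emph{Step 3.} Let $\mathcal A$ be the event that $Y_\infty$ is an atom of its quenched law. Apply L\'evy's zero-one law to each of the countably many atoms. Almost surely on $\mathcal A$, the point $x=Y_\infty$ satisfies the second condition in (\ref{atom}) for all large $t$. By Proposition \ref{bottom}, it satisfies the first w.h.p. Hence Lemma \ref{ties} gives
\[
\hQ(\mathcal A)\le CL^{-c}+C(\log L)/M .
\]
Letting $M\to\infty$ and then $L\to\infty$, we get $\hQ(\mathcal A)=0$. The last assertion of the theorem follows, because a Brownian path has countably many local minima.\hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{AD} P. Andreoletti, R. Diel, Limit law of the local time for Brox's diffusion, arXiv:0809.2195.

\bibitem{AGP} S. Asmussen, P. Glynn, J. Pitman, Discretization error in simulation of one-dimensional reflecting Brownian motion, \emph{Ann. Appl. Probab.} 5 (1995), 875--896.

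\bibitem{AC} L. Avena, C. da Costa, A cohesive account on the ergodic behaviours and scaling limits of random walks in cooling random environments, arXiv:2603.22652.

\bibitem{Bro} Th. Brox, A one-dimensional diffusion process in a Wiener medium, \emph{Ann. Probab.} 14 (1986), 1206--1218.

\bibitem{CW} X. Chen, J. Wang, Quenched and annealed heat kernel estimates for Brox's diffusion, arXiv:2509.08559.

\bibitem{Gol1} A. O. Golosov, Localization of random walks in one-dimensional random environments, \emph{Comm. Math. Phys.} 92 (1984), 491--506.

\bibitem{Gol2} A. O. Golosov, On limiting distributions for a random walk in a critical one-dimensional random environment, \emph{Russian Math. Surveys} 41 (1986), 199--200.

\bibitem{GO} M. Gradinaru, Y. Offret, Existence and asymptotic behaviour of some time-inhomogeneous diffusions, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 182--207.

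\bibitem{Kes} H. Kesten, The limit distribution of Sinai's random walk in random environment, \emph{Physica A} 138 (1986), 299--309.

\bibitem{Mic} L. Miclo, Recuit simul\'e sur $\mathbb R^n$. \'Etude de l'\'evolution de l'\'energie libre, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 28 (1992), 235--266.

\bibitem{NP} J. Neveu, J. Pitman, Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion, \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372 (1989), 239--247.

\bibitem{Off} Y. Offret, Invariant distributions and scaling limits for some diffusions in time-varying random environments, \emph{Probab. Theory Related Fields} 158 (2014), 1--38. Numbering as in arXiv:1212.3284.

\bibitem{SBR} M. Sales, J.-P. Bouchaud, F. Ritort, Temperature shifts in the Sinai model: static and dynamical effects, arXiv:cond-mat/0207273.

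\bibitem{Sch} S. Schumacher, Diffusions with random coefficients, \emph{Contemp. Math.} 41 (1985), 351--356.

\bibitem{Sin} Ya. G. Sinai, The limiting behavior of a one-dimensional random walk in a random medium, \emph{Theory Probab. Appl.} 27 (1982), 256--268.

\bibitem{Tan} H. Tanaka, Limit theorem for one-dimensional diffusion process in Brownian environment, \emph{Stochastic Analysis}, Lecture Notes in Math. 1322 (1988), 156--172.

\bibitem{Wil} D. Williams, Path decomposition and continuity of local time for one-dimensional diffusions, I, \emph{Proc. London Math. Soc.} (3) 28 (1974), 738--768.

\end{thebibliography}

\end{document}
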